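\documentclass[multphys,vecphys]{svmult}
\usepackage{amsmath}
\newcommand{\mpl}{m_{_{\rm Pl}}}
\newcommand{\MC}{M_{_{\rm C}}}
\newcommand{\ruv}{\rho_{_{\rm UV}}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title*{Gravitational Waves from the Back-Reaction of Trans-Planckian Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

We study the back-reaction of the particles created during inflation by
non-adiabatic physics at a scale $\MC$. The usual criterion compares
their mean energy density $\ruv$ with that of the background, $\rho$.
We show that this criterion is not sufficient, because the fluctuations
of their stress radiate gravitational waves. We first obtain this
one-loop spectrum for a general dispersion relation, in closed form at
leading order in $H/\MC$. In the minimal approach, its ratio to the
vacuum spectrum is $(13\pi/30)(\ruv/\rho)(\MC/H)$ for small occupation
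numbers. We then prove that this value is optimal among models with a
single creation event, and that further events cannot cancel the
emission if the phase velocity is bounded. Finally, for a single event,
we derive an inequality between observables: oscillations of amplitude
${\cal A}$ and logarithmic frequency $\Omega$ in the scalar spectrum
require a minimum tensor-to-scalar ratio. In the minimal approach,
present data then imply ${\cal A}\,\Omega^{5/2}<0.61$.

\section{Introduction}

The modes observed in the Cosmic Microwave Background Radiation (CMBR)
may have been shorter than the Planck length during
inflation~\cite{MB1}. If their evolution is not adiabatic near some
scale $\MC$, they reach the Hubble radius in an excited state and the
power spectra acquire oscillations~\cite{minimal}. The subject is
reviewed by Martin~\cite{review}, who identifies the back-reaction of
the created particles as the main open question. He imposes
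$\ruv\le\rho$, describes this condition as sufficient but possibly not
necessary, and calls for an explicit calculation.

The energy criterion goes back to Tanaka and
Starobinsky~\cite{TS}. The mean stress tensor for modified dispersion
relations was derived in Ref.~\cite{LLMU}. For states prepared at a
fixed time, the criterion was strengthened by slow-roll
factors~\cite{GSSS}. For continuous creation, on the contrary,
Brandenberger and Martin argued that the particles may only renormalize
the cosmological constant~\cite{BM}. Energy criteria remain in current
use~\cite{recent}. All of them concern the mean stress tensor.

That particles created during inflation radiate gravitational waves is
also known~\cite{SSZ}. The closest work is that of Mirbabayi, Senatore,
Silverstein and Zaldarriaga~\cite{MSSZ}, who treat localized events as a
Poisson source. The idea of a shot noise, and the scaling of the
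spectrum with the number of events times their squared energy, are found
there. Tensor spectra from excited states produced at a fixed time were
computed in Refs.~\cite{excited}, and other stochastic sources were
considered in Refs.~\cite{noise}. These results do not apply directly to
the trans-Planckian problem. There, the pairs draw their energy from the
expansion, and the stress that acts in the unknown short-distance region
is as large as that of the free particles. It could a priori cancel
their emission.

Our goal is to include this stress and to show that it does not. The
tool is an exact identity that removes the dispersion relation from the
graviton vertex. To our knowledge, the resulting spectrum~(\ref{main}),
the bounds~(\ref{opt}), (\ref{causal}) and~(\ref{phase}), and the
inequality~(\ref{rbound}) are new. They lower the tolerable value of
$\ruv/\rho$ by a full power of $H/\MC$.

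The plan is the following. In Sec.~\ref{sec:frame} we define the class
of models. In Sec.~\ref{sec:gw} we calculate the induced spectrum. In
Sec.~\ref{sec:bounds} we evaluate it and establish the lower bounds. In
Sec.~\ref{sec:obs} we compare with the data and state the limits of the
calculation.

\section{The Trans-Planckian Framework}
\label{sec:frame}

\subsection{Basic Equations}

We set $\hbar=c=1$, $\kappa\equiv8\pi/\mpl^2$ and
$\sigma_0\equiv H/\MC$. A prime denotes a derivative with respect to the
conformal time $\eta$. The metric is
$\dd s^2=a^2(-\dd\eta^2+\gamma_{ij}\dd x^i\dd x^j)$, where
$a=-1/(H\eta)$, $\gamma={\rm e}^{h}$ and $h_{ij}$ is transverse and
traceless (TT). In particular $\det\gamma=1$. A real field $\chi$ with
dispersion relation $\omega(p)$ is described by~\cite{LLMU,JM}
\begin{equation}
\label{action}
S_\chi=\frac12\int\dd\eta\,\dd^3x\left[a^2\chi'^2
-a^4\chi\,F\!\left(-\frac{\Delta_\gamma}{a^2}\right)\chi\right],
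\qquad F(p^2)\equiv\omega^2(p)\,,
\end{equation}
where $\Delta_\gamma$ is the Laplacian of $\gamma_{ij}$. The field can
be a spectator or, at leading order in slow roll, the inflaton
fluctuation. We omit couplings to derivatives of $h_{ij}$, which are
suppressed by powers of $\sigma_0$ if their scale is $\MC$. The waves
$h_{ij}$ of interest have Hubble-size wavelengths when they are emitted,
and we assume that they obey the Einstein equations. Since the lapse and
the shift have no TT part, we do not need to specify how the preferred
frame is made dynamical.

The mode functions of $a\chi$ satisfy
\begin{equation}
\label{mode}
\mu_k''+\left[a^2\omega^2\!\left(\frac ka\right)-\frac{a''}{a}\right]\mu_k=0\,.
\end{equation}
We write $\mu_k=u(p)/\sqrt{2k}$, where $p=k/a=-kH\eta$ is the physical
momentum. Then $H^2p^2\partial_p^2u+(\omega^2-2H^2)u=0$ for all $k$. On
a closed interval where $\omega$ is smooth and positive, the WKB
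solution is~\cite{olver}
\begin{equation}
\label{wkb}
u=\sqrt{\frac p\omega}\left(\alpha\,{\rm e}^{iS/H}+\beta\,{\rm e}^{-iS/H}\right)
+{\cal O}(\sigma_0)\,,\qquad
S(p)\equiv\int_0^p\frac{\omega(\tilde p)}{\tilde p}\,\dd\tilde p\,,
\end{equation}
with $|\alpha|^2-|\beta|^2=1$. The derivative $H\partial_pu$ is obtained,
to the same accuracy, by differentiating the exponentials.

We consider the limit $\sigma_0\to0$ at fixed $\MC$, under three
assumptions.
\begin{enumerate}
\item[(a)] Adiabaticity fails only in finitely many ``layers'', which
shrink to points $p\sim\MC$. Away from them $\omega$ has a smooth
positive limit, bounded on bounded intervals. At small momenta
$\omega=p[1+{\cal O}(p^2)]$. At large momenta $\omega/p$ is bounded from
below and each $(p\partial_p)^n\ln\omega$, $n\ge1$, is bounded.
\item[(b)] Above the highest layer the state is the adiabatic vacuum,
$\beta=0$. Below it, $\alpha$ and $\beta$ remain bounded.
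\item[(c)] Near the layers, $H|u(p)\,\partial_pu(\tilde p)|$ remains
bounded for $p-\tilde p={\cal O}(H)$.
\end{enumerate}
The coefficients $\alpha$ and $\beta$ are constant between layers, and
we define the step function
\begin{equation}
b(p)\equiv\alpha\beta\,.
\end{equation}
Its value below the lowest layer is denoted $b_0$.

These assumptions cover the two standard types of models. The minimal
approach~\cite{minimal,review} prescribes $\alpha$ and $\beta$ at
$p=\MC$. It corresponds to $\omega=p$ outside one thin layer, of width
${\cal O}(H)$, across which $u$ and $H\partial_pu$ are transformed by a
bounded matrix. The result will not depend on the interior of the layer.
The second type~\cite{LLMU,BM} has a dip,
$\omega^2\simeq w^2(p-p_*)^2+\Delta^2$ with $|\Delta^2|\lesssim H\MC$.
The modes are then parabolic cylinder functions near $p_*$, as in the
theory of preheating~\cite{KLS}. With
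$\bar\omega\equiv\max(|\omega|,\sqrt{H\MC})$, one has
$|u|\lesssim(\MC/\bar\omega)^{1/2}$ and
$H|\partial_pu|\lesssim(\bar\omega/\MC)^{1/2}$, so that (c) holds.

\subsection{Oscillations and Energy Density}

Let ${\cal P}$ denote a spectrum per logarithmic interval. The vacuum
results are ${\cal P}_\zeta=H^2/(\pi\epsilon\mpl^2)$ and
\begin{equation}
{\cal P}_{\rm vac}=\frac{16H^2}{\pi\mpl^2}\,,
\end{equation}
where $\epsilon$ is the first slow-roll parameter. If $\chi$ is the
inflaton fluctuation, the scalar spectrum is multiplied by
$|\alpha-\beta|^2$. For a single layer at $p_*$, the relative phase of
$\alpha$ and $\beta$ is $2S_*/H$ plus a slowly varying term, with
$S_*\equiv S(p_*)$. The drift of $H$ therefore produces a modulation
$1+{\cal A}\cos(\Omega\ln k+{\rm const})$. For $|\beta|\ll1$,
\begin{equation}
\label{osc}
{\cal A}=2|b_0|\,,\qquad \Omega=\frac{2\epsilon S_*}{H}\,.
\end{equation}
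In the minimal approach $S_*=\MC$, and in the notation of
Ref.~\cite{review} $|\beta|=|x|\sigma_0$. The particles then carry the
energy density $\ruv=|\beta|^2\MC^4/(8\pi^2)$. With $\rho=3H^2/\kappa$,
the energy criterion reads
\begin{equation}
\label{energy}
\frac{\ruv}{\rho}=\frac{|\beta|^2\MC^4}{3\pi H^2\mpl^2}\le1
\quad\Longleftrightarrow\quad |x|\le\sqrt{3\pi}\,\frac{\mpl}{\MC}\,.
\end{equation}

\section{Gravitational Waves from the Created Particles}
\label{sec:gw}

\subsection{General Framework}

Let us expand Eq.~(\ref{action}) in $h_{ij}$. One has
$-\Delta_\gamma=-\partial^2+\partial_ih_{ij}\partial_j+{\cal O}(h^2)$.
The first variation of a function of an operator, taken between two
eigenvectors, is the variation of the operator multiplied by the divided
difference of the function (the Daleckii--Krein formula~\cite{bhatia}).
The interaction Lagrangian is thus $\frac12h_{ij}\tau_{ij}$, where the
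TT part of $\tau_{ij}$ is that of
\begin{equation}
\label{tau}
\tau_{ij}(\vec q)=a^2\int\frac{\dd^3k}{(2\pi)^{3/2}}\,F_{12}\,k_ik_j\,
\chi_{\vec k_1}\chi_{\vec k_2}\,,\qquad
F_{12}\equiv\frac{\omega^2(p_1)-\omega^2(p_2)}{p_1^2-p_2^2}\,.
\end{equation}
Here $\vec k_{1,2}=\vec q/2\pm\vec k$ and $p_{1,2}=k_{1,2}/a$. For
$\omega=p$ this is the usual stress $a^2\partial_i\chi\partial_j\chi$.

The wave equation is
$(a^2h_{ij}')'+a^2q^2h_{ij}=2\kappa\tau_{ij}^{\rm TT}$. At late times,
its solution is the free wave plus
\begin{equation}
\label{green}
2\kappa\int_{-\infty}^0\dd\eta\,G(\eta)\,\tau^{\rm TT}_{ij}\,,\qquad
G=\frac{H^2}{q^3}(\sin y-y\cos y)\,,\quad y\equiv-q\eta\,.
\end{equation}
As usual, the interaction is switched on adiabatically in the remote
past.

The spectrum ${\cal P}_h$ is the squared norm of
$\hat h_{ij}(\vec q)|0\rangle$. It is therefore a sum of non-negative
contributions from orthogonal initial states. The one-graviton states
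give the tree-level spectrum. The states with two quanta of $\chi$ give
a contribution ${\cal P}_2\le{\cal P}_h$, which is the noise term of
stochastic gravity~\cite{HV}. Let $\nu$ be the cosine of the angle
between $\vec k$ and $\vec q$, so that
$|(k_ik_j)^{\rm TT}|^2=k^4(1-\nu^2)^2/2$. Counting the two Wick
contractions, we obtain at order $\kappa^2$
\begin{equation}
\label{P2}
{\cal P}_2=\frac{2\kappa^2q^3}{\pi^2}\int\frac{\dd^3k}{(2\pi)^3}\,
k^4(1-\nu^2)^2|J|^2\,,\qquad
J\equiv\int\dd\eta\,G\,F_{12}\,\mu_{k_1}\mu_{k_2}\,.
\end{equation}
Any restriction of the $\vec k$ integral gives a lower bound.

\subsection{An Exact Identity}

The factor $F_{12}$ is large and model dependent inside the layers, so
these cannot be ignored in Eq.~(\ref{P2}). However, consider the mixed
Wronskian
\begin{equation}
W\equiv\mu_{k_1}'\mu_{k_2}-\mu_{k_1}\mu_{k_2}'\,.
\end{equation}
Equation~(\ref{mode}) gives
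$W'=-a^2[\omega^2(p_1)-\omega^2(p_2)]\mu_{k_1}\mu_{k_2}$. Since
$k_1^2-k_2^2=2kq\nu$, we have exactly
\begin{equation}
\label{ward}
F_{12}\,\mu_{k_1}\mu_{k_2}=-\frac{W'}{2kq\nu}\,,\qquad
J=\frac{1}{2kq\nu}\int\dd\eta\,G'\,W\,.
\end{equation}
The boundary term at $\eta=0$ vanishes because $G={\cal O}(\eta^3)$ and
$W={\cal O}(1/\eta)$. The dispersion relation has disappeared from the
vertex. This is a finite-wavelength counterpart of the familiar fact
that a constant $h_{ij}$ is a change of spatial
coordinates~\cite{maldacena}.

We now introduce $\lambda\equiv q/(kH)$ and use $p=-kH\eta$ as the time
variable. Then $y=\lambda p$, $G'=-(H^2/q^2)\,y\sin y$ and
$p_{1,2}=p\,(1\pm\lambda H\nu+\lambda^2H^2/4)^{1/2}$. In these variables
\begin{equation}
\label{W}
W=-\frac{H}{2\sqrt{p_1p_2}}\left[p_1\,\partial_pu(p_1)\,u(p_2)
-p_2\,u(p_1)\,\partial_pu(p_2)\right],
\end{equation}
and $J=-H^2\lambda^2I/(kq^4\nu)$, where
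\begin{equation}
\label{I}
I(\lambda,\nu)\equiv\frac12\int_0^\infty\dd p\;p\,\sin(\lambda p)\,W\,.
\end{equation}
With $\dd^3k=2\pi(q/H)^3\lambda^{-4}\dd\lambda\,\dd\nu$ and the symmetry
$\nu\to-\nu$, Eq.~(\ref{P2}) becomes
\begin{equation}
\label{exact}
{\cal P}_2=\frac{64}{\pi^2H\mpl^4}\int_0^1\dd\nu\,
\frac{(1-\nu^2)^2}{\nu^2}\int_0^\infty\frac{\dd\lambda}{\lambda^2}\,
|I(\lambda,\nu)|^2\,.
\end{equation}
No expansion in $\sigma_0$ has been made so far. The wavenumber $q$ has
dropped out, so the spectrum is scale invariant.

\subsection{The Limit of Small $H/\MC$}

Let us keep $\lambda\MC$ in a fixed compact subset of $(0,\infty)$, and
$\nu$ in a fixed compact subset of $(0,1]$. This selects the pairs that
are created around the time at which the mode $q$ leaves the Hubble
radius. We insert Eq.~(\ref{wkb}) into Eq.~(\ref{W}) and write
$E_i\equiv{\rm e}^{iS(p_i)/H}$. Up to ${\cal O}(\sigma_0)$, the terms in
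$\alpha^2$ and $\beta^2$ cancel and
$W=-i\alpha\beta\,(E_1/E_2-E_2/E_1)$. Moreover
$p_1-p_2\simeq\lambda H\nu p$, so that
$[S(p_1)-S(p_2)]/H\simeq\lambda\nu\omega$. Hence
\begin{equation}
\label{Wlim}
W=2\,b(p)\sin\left[\lambda\nu\,\omega(p)\right]+{\cal O}(\sigma_0)\,,
\end{equation}
uniformly on closed intervals that avoid the layers and the origin.

Three regions remain to be controlled in Eq.~(\ref{I}). Firstly, near a
layer, assumption (c) shows that $W$ is bounded. A neighborhood of width
$\delta$ thus contributes ${\cal O}(\delta)$, uniformly in $\sigma_0$.
Secondly, near $p=0$, the standard de Sitter behavior gives
$|u|\lesssim1+H/p$ and $|\partial_p(pu)|\lesssim p/H$. The bracket in
Eq.~(\ref{W}) equals
$\partial_p(pu)|_{p_1}u(p_2)-u(p_1)\partial_p(pu)|_{p_2}$, and therefore
$|W|\lesssim1+H/p$. This region is negligible as well. Thirdly, above
the highest layer,
$W=w(p)\,{\rm e}^{i[S(p_1)+S(p_2)]/H}$, where each $(p\partial_p)^nw$ is
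${\cal O}(\sigma_0)$. The total phase in Eq.~(\ref{I}) has a derivative
at least of order $1/H$, by (a). Each integration by parts gains a
factor $H/p$, and three of them give a convergent integral that vanishes
with $\sigma_0$. Letting first $\sigma_0\to0$ and then $\delta\to0$, we
find
\begin{equation}
\label{Ilim}
I=\int_0^\infty\dd p\;p\,b(p)\sin(\lambda p)
\sin\left[\lambda\nu\,\omega(p)\right]+o(\MC^2)\,.
\end{equation}

The $\lambda$ integral can now be performed. We use
\begin{equation}
\sin(\lambda p)\sin(\lambda\nu\omega)
=\frac\lambda2\int_{|p-\nu\omega|}^{p+\nu\omega}\sin(\lambda s)\,\dd s\,.
\end{equation}
This shows that the leading term of $I/\lambda$ is the sine transform of
\begin{equation}
\label{Z}
Z_\nu(s)\equiv\frac12\int_{|p-\nu\omega(p)|<s<p+\nu\omega(p)}p\,b(p)\,\dd p\,.
\end{equation}
By the Plancherel theorem, its squared integral over $\lambda>0$ is
$(\pi/2)\int_0^\infty|Z_\nu|^2\dd s$. We finally enlarge the window in
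$(\lambda,\nu)$ and arrive at
\begin{equation}
\label{main}
\boxed{\;{\cal P}_{\rm pair}=\frac{32\,K}{\pi H\mpl^4}\,,\qquad
K\equiv\int_0^1\dd\nu\,\frac{(1-\nu^2)^2}{\nu^2}
\int_0^\infty\dd s\,|Z_\nu(s)|^2\;}
\end{equation}
The integral $K$ is finite, since $Z_\nu$ has bounded support and is
${\cal O}(\nu)$. The discarded part of Eq.~(\ref{exact}) is
non-negative. The precise statement is therefore
${\cal P}_2\ge32[K+o(\MC^5)]/(\pi H\mpl^4)$, with equality for the
contribution of the pairs with $k\sim q/\sigma_0$.

This result has a simple interpretation, which also checks its
normalization. A particle moving along $\vec n$ has the velocity
$\dd\omega/\dd p$ and the stress $k(\dd\omega/\dd p)\,n_in_j$. The two
members of a pair follow the trajectories $\pm X\vec n$, with
$X=\omega(p)/(kH)$. They source the amplitude
$4\kappa k\,(n_in_j)^{\rm TT}\int\dd\eta\,G\,(\dd\omega/\dd p)\cos(q\nu X)$.
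For a single layer, where $X$ is taken to start from zero, an
integration by parts gives the integral in Eq.~(\ref{Ilim}). The number
of pairs in a squeezed state has the variance $|\alpha\beta|^2$, and
summing over independent pairs reproduces Eq.~(\ref{main}). In the
minimal approach, the rise of $X$ from zero takes place inside the
layer. This is the contribution that a simple momentum cutoff on the
standard vertex would miss.

\subsection{The Response of the Particles}
\label{sec:response}

At order $\kappa^2$ the particles affect ${\cal P}_h$ in one other way:
the wave induces a mean stress, which corrects the one-graviton term.
This does not enter the inequality ${\cal P}_h\ge{\cal P}_2$, but we
need its size in order to add ${\cal P}_{\rm pair}$ to the tree-level
spectrum. The response consists of a contact term and a retarded
commutator. By Eq.~(\ref{ward}), the contribution of a pair of modes to
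the latter is proportional to
\begin{align}
&\int\dd\eta\int^\eta\dd\tilde\eta\;G(\eta)\,
{\rm Im}\left[W'(\eta)W'^*(\tilde\eta)\right]h(\tilde\eta)
=\int\dd\eta\;G\,h\;{\rm Im}\left(W'W^*\right)\nonumber\\
&\qquad+\int\dd\eta\int^\eta\dd\tilde\eta\;G'(\eta)\,
{\rm Im}\left[W(\eta)W^*(\tilde\eta)\right]h'(\tilde\eta)\,.
\label{kubo}
\end{align}
Here ${\rm Im}(W'W^*)=kq\nu F_{12}(|\mu_{k_1}|^2-|\mu_{k_2}|^2)$. This
local term combines with the contact term into the second-order shift of
the eigenvalues of $\Delta_\gamma$, summed with the weight
$|\mu_k|^2\,\dd F/\dd p^2$. Such a sum is the variation of the trace of
a function of $\Delta_\gamma$. Since the volume is fixed, it starts with
the spatial curvature and only renormalizes the gradient term of the
wave. We absorb it, together with the vacuum polarization, into $\mpl$
and the speed of gravitational waves.

The second term in Eq.~(\ref{kubo}) has the same power counting as
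${\cal P}_2$. By Eq.~(\ref{Wlim}), however, its leading part is
proportional to ${\rm Im}[b(p)b^*(\tilde p)]$, and this vanishes for a
single layer. In that case the response is subleading, and the leading
effect of the particles is to add ${\cal P}_{\rm pair}$ to the spectrum.
With several layers, the response can be of the same order, and we only
use the lower bound.

\section{Lower Bounds on the Induced Spectrum}
\label{sec:bounds}

\subsection{The Minimal Approach}

Let us take $\omega=p$ and $b=b_0$ for $p<\MC$, and $b=0$ above.
Equation~(\ref{Z}) gives
\begin{equation}
\label{Zmin}
\frac{Z_\nu(s)}{b_0}=
\begin{cases}
\dfrac{\nu s^2}{(1-\nu^2)^2}\,, & s<(1-\nu)\MC\,,\\[3mm]
\dfrac14\left[\MC^2-\dfrac{s^2}{(1+\nu)^2}\right], &
(1-\nu)\MC<s<(1+\nu)\MC\,,
\end{cases}
\end{equation}
and $Z_\nu=0$ for larger $s$. The two ranges contribute respectively
\begin{equation}
\int\frac{|Z_\nu|^2\,\dd s}{|b_0|^2\MC^5}
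=\frac{\nu^2(1-\nu)}{5(1+\nu)^4}+\frac{\nu^3(10+5\nu+\nu^2)}{15(1+\nu)^4}
=\frac{\nu^2(3+\nu)}{15(1+\nu)^2}\,.
\end{equation}
Since $\int_0^1(1-\nu)^2(3+\nu)\,\dd\nu=13/12$, we obtain
$K=(13/180)|b_0|^2\MC^5$, that is to say
\begin{equation}
\label{minimalresult}
{\cal P}_{\rm pair}=\frac{104}{45\pi}\,\frac{|\alpha\beta|^2\MC^5}{H\mpl^4}\,,
\qquad
\frac{{\cal P}_{\rm pair}}{{\cal P}_{\rm vac}}
=\frac{13\pi}{30}\,|\alpha|^2\,\frac{\ruv}{\rho}\,\frac{1}{\sigma_0}\,.
\end{equation}

Two comments should be made. Firstly, the energy criterion is not
sufficient. At any fixed value of $\ruv/\rho$, however small, the
induced spectrum exceeds the vacuum one when $\sigma_0$ is small enough.
The tree-level tensor spectrum of Ref.~\cite{review} holds only if
$\ruv/\rho\ll\sigma_0$. For small $\beta$ this means
\begin{equation}
\label{newx}
|x|\ll\sqrt{\frac{90\,\sigma_0}{13}}\;\frac{\mpl}{\MC}\,,
\end{equation}
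which is stronger than Eq.~(\ref{energy}) by a factor of order
$\sqrt{\sigma_0}$. Secondly, Eq.~(\ref{minimalresult}) remains accurate
for a weak layer, whose matrix differs from the identity by
${\cal O}(|\beta|)$. Indeed, the only part of $W$ that is not
proportional to the strength of the layer is the vacuum term,
$W\simeq-(i/2)\lambda H\nu(1+2iH/p)\,{\rm e}^{2ip/H}$. It contributes
${\cal O}(\sigma_0^4\MC^2)$ to $I$, while the other corrections are
${\cal O}(\sigma_0|\beta|\MC^2)$.

\subsection{Modified Dispersion Relations}

We now ask whether other short-distance physics can reduce the emission.
Let $\omega=p$ for $p<\MC$, with no layer in this range, and let
$\omega$ be arbitrary above. Then $Z_\nu$ is the
expression~(\ref{Zmin}) plus the integral~(\ref{Z}) over $p>\MC$. For a
single layer at $p_*\ge\MC$, one has $b=b_0$ up to $p_*$. The additional
term, divided by $b_0$, is non-negative for every $s$ and $\nu$. It
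follows that
\begin{equation}
\label{opt}
K\ge\frac{13}{180}\,|b_0|^2\MC^5\,,
\end{equation}
with equality, for $b_0\neq0$, only if $p_*=\MC$. The minimal approach
is thus the model that radiates least. Taking real parts, we see that
the bound also holds with several layers if
${\rm Re}[b(p)b_0^*]\ge0$.

In general the phase of $b(p)$ is arbitrary and partial cancellations
can occur. They cannot be complete. Suppose that $\omega\le vp$, with
$v\ge1$, wherever $b\ne0$. For $\nu<1/v$, the momenta $p>\MC$ satisfy
$p-\nu\omega>(1-v\nu)\MC$. They do not contribute to $Z_\nu(s)$ for
$s<(1-v\nu)\MC$, where the first line of Eq.~(\ref{Zmin}) therefore
remains exact. Keeping only this range, we find
\begin{equation}
\label{causal}
K\ge\frac{|b_0|^2\MC^5}{5}\int_0^{1/v}\frac{(1-v\nu)^5}{(1-\nu^2)^2}\,\dd\nu
\ge\frac{|b_0|^2\MC^5}{30\,v}\,.
\end{equation}
This holds for any number of layers and any Bogoliubov coefficients
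above $\MC$. For $v=1$ the middle expression has the coefficient
$(17-24\ln2)/10\simeq0.0364$. Subluminal physics can thus remove at most
half of the spectrum~(\ref{minimalresult}).

\subsection{A Bound in Terms of the Phase}

The scale $\MC$ is not observable, whereas $S_*$ fixes the frequency of
the oscillations. Let us therefore bound $K$ in terms of $S_*$. We
consider a single layer, with $\omega\le p$ below it, and we no longer
require $\omega$ to be exactly linear in any range. This includes the
dispersion relations with a dip of Refs.~\cite{LLMU,BM}.

Set $z\equiv Z_\nu/b_0$ and $B\equiv\nu/(1-\nu^2)^2$. The domain of
integration in Eq.~(\ref{Z}) is contained in the one for $\omega=p$, so
that $0\le z\le Bs^2$. In addition,
\begin{equation}
\label{moment}
\int_0^\infty\frac{z}{s^2}\,\dd s
=\int_0^{p_*}\frac{\nu\,p\,\omega}{p^2-\nu^2\omega^2}\,\dd p\ge\nu S_*\,.
\end{equation}
We compare $z$ with $Y\equiv B\min(s^2,s_0^4/s^2)$, where
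$s_0\equiv3\nu S_*/(4B)$ is chosen such that
$\int Ys^{-2}\dd s=\nu S_*$. For all $s$ we have
\begin{equation}
z^2-Y^2\ge2Y(z-Y)\ge\frac{2Bs_0^4}{s^2}\,(z-Y)\,.
\end{equation}
The second step is an equality for $s>s_0$. For $s<s_0$ it follows from
$z\le Y\le Bs_0^4/s^2$. By Eq.~(\ref{moment}), the integral of the
right-hand side is non-negative. Hence
\begin{equation}
\int_0^\infty z^2\,\dd s\ge\frac{8}{15}B^2s_0^5
=\frac{81}{640}\,\nu^2(1-\nu^2)^6S_*^5\,.
\end{equation}
Using $\int_0^1(1-\nu^2)^8\dd\nu=32768/109395$, we conclude that
\begin{equation}
\label{phase}
K\ge{\cal C}\,|b_0|^2S_*^5\,,\qquad
{\cal C}=\frac{2304}{60775}\simeq0.0379\,.
\end{equation}
The minimal approach belongs to this class and gives
$13/180\simeq0.0722$. The constant is thus within a factor of two of the
best possible one.

\section{Comparison with Observations}
\label{sec:obs}

Let $\chi$ be the inflaton fluctuation, with one layer and
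$|\beta|\ll1$. We assume that the observed scalar spectrum is dominated
by its tree-level part, so that
${\cal P}_{\rm vac}=16\epsilon{\cal P}_\zeta$. The pairs that source a
given tensor mode are created about $\ln(1/\sigma_0)$ e-folds after the
scalar mode with the same wavenumber. We treat $H$, $\epsilon$ and
$|\beta|$ as constant over this interval, which neglects terms of the
order of the slow-roll parameters times $\ln(1/\sigma_0)$.

Equation~(\ref{main}) can be written as
${\cal P}_{\rm pair}=(\pi/8){\cal P}_{\rm vac}^2K/H^5$. Combining
Eqs.~(\ref{osc}) and~(\ref{phase}) with Sec.~\ref{sec:response}, we find
that the tensor-to-scalar ratio obeys
\begin{equation}
\label{reps}
r\ge16\epsilon+\frac{\pi{\cal C}}{4}\,
\frac{{\cal P}_\zeta\,{\cal A}^2\,\Omega^5}{\epsilon^3}\,,
\end{equation}
where ${\cal C}$ can be replaced by $13/180$ in the minimal approach. A
small $\epsilon$ does not help: a given frequency then requires a large
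$S_*/H$, and the emission grows. The right-hand side is smallest when
the second term is one third of the first. This gives
\begin{equation}
\label{rbound}
\boxed{\;r\ge\frac{64}{3}\left(\frac{3\pi{\cal C}}{64}\,
{\cal P}_\zeta\,{\cal A}^2\,\Omega^5\right)^{1/4}}
\end{equation}
which contains only observable quantities. If the tree-level part is
only a fraction $f$ of the scalar spectrum, the first term of
Eq.~(\ref{reps}) is multiplied by $f$, and the bound by $f^{3/4}$.

With ${\cal P}_\zeta=2.1\times10^{-9}$~\cite{planck}, the right-hand
side of Eq.~(\ref{rbound}) is $0.046\,{\cal A}^{1/2}\Omega^{5/4}$ in the
minimal approach, and $0.039\,{\cal A}^{1/2}\Omega^{5/4}$ for any
subluminal model with one layer. The limit $r<0.036$~\cite{BK} then
implies
\begin{equation}
\label{final}
{\cal A}\,\Omega^{5/2}<0.61\quad\text{(minimal)}\,,\qquad
{\cal A}\,\Omega^{5/2}<0.84\quad\text{(subluminal)}\,.
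\end{equation}
These numbers scale as the square of the limit on $r$. Where the first
bound is saturated, $\epsilon\simeq1.7\times10^{-3}$ and
$\ruv/\rho\simeq8\times10^{-4}/\Omega$, so the mean back-reaction is
very small.

Let us compare with the energy criteria. In the minimal approach
$\ruv/\rho={\cal P}_\zeta{\cal A}^2\Omega^4/(192\epsilon^3)$. Together
with $16\epsilon<0.036$, the condition $\ruv<\rho$ gives
${\cal A}\Omega^2\lesssim32$. The stronger condition $\ruv<\epsilon\rho$
gives ${\cal A}\Omega^2\lesssim1.5$. The resulting upper limits on
${\cal A}$ are:
\begin{center}
\begin{tabular}{c@{\quad}c@{\quad}c@{\quad}c@{\quad}c}
\hline
$\Omega$ & $\ruv<\rho$ & $\ruv<\epsilon\rho$ &
Eq.~(\ref{final}), minimal & Eq.~(\ref{final}), subluminal\\
\hline
$10$ & $0.32$ & $1.5\times10^{-2}$ & $1.9\times10^{-3}$ & $2.7\times10^{-3}$\\
$30$ & $3.6\times10^{-2}$ & $1.7\times10^{-3}$ & $1.2\times10^{-4}$ & $1.7\times10^{-4}$\\
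$100$ & $3.2\times10^{-3}$ & $1.5\times10^{-4}$ & $6.1\times10^{-6}$ & $8.4\times10^{-6}$\\
\hline
\end{tabular}
\end{center}
The most restrictive criterion of Ref.~\cite{GSSS} contains a second
slow-roll factor. If this factor is $0.02$, the first bound in
Eq.~(\ref{final}) overtakes it for $\Omega\gtrsim8$. Because its power
of $\Omega$ is higher, our bound is stronger at high frequency than any
fixed limit on $\ruv/\rho$. Direct searches are sensitive to amplitudes
at the percent level~\cite{planck,search}. In the models considered
here, an amplitude of one percent requires $\Omega<6$.

We end with the limits of the calculation. (i) It is performed at
leading order in $\kappa$ and in $\sigma_0$. It presupposes that loop
corrections to the Green function~(\ref{green}) are small, which
requires $\MC\ll\mpl$ and $\ruv\ll\rho$. We have shown that the energy
criterion is not sufficient and have found what replaces it in this
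regime. We have not treated $\ruv\gtrsim\rho$, where the response must
be resummed. (ii) With several layers, Eq.~(\ref{causal}) bounds the
term of order $\kappa^2$, but we do not claim Eq.~(\ref{rbound}).
(iii) We have not calculated the emission of scalar modes. It depends on
the dynamics of the preferred frame, and the analysis of
Ref.~\cite{MSSZ} suggests that it gives further constraints when this
frame is tied to the inflaton. The tensor emission obtained here is
independent of that choice.

\begin{thebibliography}{99.}

\bibitem{MB1} J.~Martin and R.~H.~Brandenberger, Phys. Rev. D {\bf 63},
123501 (2001), {\tt hep-th/0005209}.

\bibitem{minimal} U.~H.~Danielsson, Phys. Rev. D {\bf 66}, 023511
(2002); R.~Easther, B.~R.~Greene, W.~H.~Kinney and G.~Shiu, Phys. Rev. D
{\bf 66}, 023518 (2002); J.~Martin and R.~H.~Brandenberger, Phys. Rev. D
{\bf 68}, 063513 (2003).

\bibitem{review} J.~Martin, ``Inflationary Cosmological Perturbations of
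Quantum-Mechanical Origin'', {\tt hep-th/0406011}.

\bibitem{TS} T.~Tanaka, {\tt astro-ph/0012431}; A.~A.~Starobinsky, JETP
Lett. {\bf 73}, 371 (2001).

\bibitem{LLMU} M.~Lemoine, M.~Lubo, J.~Martin and J.~P.~Uzan, Phys. Rev.
D {\bf 65}, 023510 (2002), {\tt hep-th/0109128}.

\bibitem{GSSS} M.~Porrati, Phys. Lett. B {\bf 596}, 306 (2004);
B.~R.~Greene, K.~Schalm, G.~Shiu and J.~P.~van der Schaar,
{\tt hep-th/0411217}.

\bibitem{BM} R.~H.~Brandenberger and J.~Martin, Phys. Rev. D {\bf 71},
023504 (2005), {\tt hep-th/0410223}.

\bibitem{recent} A.~Nayeri, {\tt arXiv:2606.25133}; H.~Tian and
A.~Tokareva, {\tt arXiv:2612.39412}.

\bibitem{SSZ} J.~L.~Cook and L.~Sorbo, {\tt arXiv:1109.0022};
L.~Senatore, E.~Silverstein and M.~Zaldarriaga, {\tt arXiv:1109.0542}.

\bibitem{MSSZ} M.~Mirbabayi, L.~Senatore, E.~Silverstein and
M.~Zaldarriaga, {\tt arXiv:1412.0665}.

\bibitem{excited} J.~Fumagalli, G.~A.~Palma, S.~Renaux-Petel, S.~Sypsas,
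L.~T.~Witkowski and C.~Zenteno, {\tt arXiv:2111.14664}; A.~Ota,
M.~Sasaki and Y.~Wang, {\tt arXiv:2211.12766}.

\bibitem{noise} C.-H.~Wu, J.-T.~Hsiang, L.~H.~Ford and K.-W.~Ng,
{\tt arXiv:1105.1155}; M.~Cielo, G.~Mangano and O.~Pisanti,
{\tt arXiv:2211.04316}.

\bibitem{JM} T.~Jacobson and D.~Mattingly, Phys. Rev. D {\bf 63}, 041502
(2001).

\bibitem{olver} F.~W.~J.~Olver, ``Asymptotics and Special Functions'',
Academic Press (1974), Chaps.~6 and~10.

\bibitem{KLS} L.~Kofman, A.~Linde and A.~Starobinsky, Phys. Rev. D
{\bf 56}, 3258 (1997).

\bibitem{bhatia} R.~Bhatia, ``Matrix Analysis'', Springer (1997),
Chap.~V.

\bibitem{HV} B.~L.~Hu and E.~Verdaguer, Living Rev. Rel. {\bf 11}, 3
(2008).

\bibitem{maldacena} J.~Maldacena, JHEP {\bf 0305}, 013 (2003),
{\tt astro-ph/0210603}.

\bibitem{planck} Planck Collaboration, Astron. Astrophys. {\bf 641}, A6
(2020); {\bf 641}, A10 (2020).

\bibitem{BK} BICEP/Keck Collaboration, Phys. Rev. Lett. {\bf 127},
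151301 (2021).

\bibitem{search} S.~K.~Nerval, R.~Hlozek, H.~T.~Jense and J.~R.~Bond,
{\tt arXiv:2606.28310}.

\end{thebibliography}

\end{document}
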